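\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Makespan Minimization with Selfish Jobs:\\ Posted Prices versus Arbitrary Truthful Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selfish jobs arrive one at a time, and each joins the machine on which its completion time plus a posted price is smallest. Feldman, Fiat and Roytman showed that dynamic prices match online algorithms for makespan, up to constants, on identical, related and restricted machines, and that they fail on unrelated machines.

We study an arbitrary machine model, that is, an arbitrary set of allowed processing-time vectors on $m$ machines. Suppose that some deterministic \emph{offline} truthful mechanism is $c$-approximate on an arbitrarily small perturbation of the model. Our main result is that a randomized dynamic pricing scheme is then $O(c\log^2 m)$-competitive. The same holds for universally truthful mechanisms under a mild condition, and a loss of $\Omega(\log m)$ is unavoidable. Thus, in every model, seeing all jobs in advance and charging personalized payments is worth only a polylogarithmic factor.

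For unrelated machines we show that the best ratio of any truthful mechanism, even one that is offline and only truthful in expectation, is exactly $m$. With $n$ jobs it is $\Theta(\min\{m,\sqrt n\})$, and deterministic posted prices attain this bound. Finally, we give a model in which posted lotteries beat posted prices by a factor of $\Omega(m)$.
\end{abstract}

\section{Introduction}

An online algorithm must act on each request before it sees the next one. It is judged by its competitive ratio, which compares its cost with that of the best solution in hindsight. When requests belong to selfish agents there is a second difficulty. An agent knows things about its request that the algorithm does not, and will misstate them if that helps. A truthful mechanism uses payments to remove the incentive to lie.

\medskip\noindent{\bf Dynamic posted prices.}
The simplest truthful mechanisms ask no questions. They attach a price to each option before the agent arrives, and let the agent choose. Such a scheme works under several handicaps at once. It must respect incentives, it does not know the future, and it cannot even control how an indifferent agent breaks ties. When prices perform badly, one would like to know which handicap is responsible.

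\medskip\noindent{\bf Makespan minimization with selfish jobs.}
Feldman, Fiat and Roytman~\cite{FFR} compared dynamic prices with online algorithms for makespan minimization. Prices lose only a constant factor on identical, related and restricted machines. On $m$ unrelated machines they have ratio $\Theta(m)$, whereas online algorithms achieve $O(\log m)$~\cite{AAFPW}.

This leaves two general questions. Which machine models can be priced well? And when prices fail, could a more elaborate mechanism succeed? We show that the two questions have nearly the same answer. Up to a factor of $O(\log^2 m)$, prices succeed whenever a deterministic truthful mechanism does, even one that sees the whole input.

\medskip\noindent{\bf Example.}
Let a long job take time $1$ on machine $1$ and time $2$ elsewhere. Let a short job take time $0$ on machine $1$ and time $1/2$ elsewhere. A good schedule spreads out the long jobs and keeps the short ones on machine $1$. However, a surcharge on machine $1$ that drives away long jobs also drives away short ones.

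An offline mechanism seems better placed, since it can quote a different surcharge to each job. But truthfulness forces this surcharge to depend only on the \emph{other} jobs. If the types are drawn independently, the other jobs reveal nothing about the job at hand. Both our main theorem and our lower bound start from this observation.

\subsection{Our Model}

There are $m\ge2$ machines. The \emph{type} of a job is a vector $p\in[0,\infty]^m$ with at least one finite entry, where $p_i$ is its processing time on machine $i$. We write $p_{\min}=\min_i p_i$. A \emph{machine model} is any set $P$ of types, and an input is a finite sequence of types from $P$. The four classical models are special cases. The optimal makespan is denoted by $L^*$. For $0<\epsilon\le1/2$, the \emph{$\epsilon$-perturbation} of $P$ is
\[
P^\epsilon=\{p' : (1-\epsilon)p\le p'\le p \text{ coordinatewise, for some } p\in P\}.
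\]

A \emph{dynamic pricing scheme}~\cite{FFR} posts a price in $\R\cup\{\infty\}$ on each machine before each arrival. The job minimizes $\ell_i+p_i+(\text{price of }i)$, where $\ell_i$ is the current load of machine $i$, and it breaks ties arbitrarily. Adding a constant to all prices changes no choice, so negative prices are harmless. A scheme is $c$-competitive if its expected makespan is at most $cL^*$ on every fixed input. Our schemes observe only the machine that a job chooses and its processing time there.

A deterministic \emph{offline mechanism} for $P$ receives the reported types of all jobs at once. It gives each job a machine and a real \emph{charge}, which is the job's payment plus the time it waits before starting. The job's cost is its true processing time on that machine plus its charge. As with posted prices, charges do not depend on observing the job run. The mechanism is \emph{truthful} if no job can lower its cost by reporting another type in $P$, whatever the other reports are.

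A randomized mechanism is \emph{universally truthful} if it is a distribution over deterministic truthful mechanisms. It is \emph{truthful in expectation} if no job can lower its expected cost by lying. All mechanisms are assumed measurable, with finite expected charges. Once a tie-breaking rule is fixed, every pricing scheme is a universally truthful mechanism.

A mechanism is \emph{$c$-approximate} if its expected makespan is at most $cL^*$ on every input. A universally truthful mechanism is \emph{safely $c$-approximate} if, in addition, no mechanism in its support ever puts a job on a machine where that job alone takes more than $cL^*$. For deterministic mechanisms the extra condition is automatic.

Sending each job to a fastest machine, with no charge, is truthful. It is $m$-approximate, because the total load is at most $mL^*$~\cite{NR}. The prices $-\ell_i$ implement this rule.

\subsection{Our Contributions}

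Our results are summarized in Table~\ref{tab}.
\begin{enumerate}
\item Let $P$ be any machine model. If for some $\epsilon>0$ there is a safely $c$-approximate offline mechanism for $P^\epsilon$, then $P$ has an $O(c\log^2m)$-competitive randomized dynamic pricing scheme (Theorem~\ref{thm:main}). The hidden constant is absolute. In particular, it does not depend on $\epsilon$, on $P$, or on the number of jobs.
\item On unrelated machines, no offline truthful-in-expectation mechanism has ratio below $m$. With $n$ jobs the best ratio is $\Theta(\min\{m,\sqrt n\})$, and a deterministic pricing scheme achieves it (Theorems~\ref{thm:lower} and~\ref{thm:sqrt}). So the gap found in~\cite{FFR} is caused by incentives alone.
\item There is a model in which posted lotteries are $O(1)$-competitive, while every universally truthful mechanism has ratio $\Omega(m)$ (Theorem~\ref{thm:lottery}). Hence the first result cannot be extended to truthfulness in expectation.
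\end{enumerate}

\begin{table}[h]
\centering
\caption{Best ratios for makespan with selfish jobs. Entries in bold are from this paper. In the first row, $c$ is the ratio of a safe mechanism for $P^\epsilon$.}
\label{tab}
\medskip
\begin{tabular}{llll}
\toprule
Machine model & Best online & Offline truthful & Dynamic pricing\\
\midrule
Arbitrary $P$ & $O(\log m)$ \cite{AAFPW} & $c$ & {\boldmath$O(c\log^2m)$}\\
Restricted, unit jobs & $\Theta(\log m)$ \cite{ANR} & $O(1)$ & $\Theta(\log m)$ \cite{FFR}\\
Unrelated & $\Theta(\log m)$ \cite{AAFPW,ANR} & {\boldmath$m$} & $\Theta(m)$ \cite{FFR}, {\bf exactly \boldmath$m$}\\
Unrelated, $n$ jobs & $O(\log m)$ \cite{AAFPW} & {\boldmath$\Theta(\min\{m,\sqrt n\})$} & {\boldmath$\Theta(\min\{m,\sqrt n\})$}\\
\bottomrule
\end{tabular}
\end{table}

Appendix~\ref{app:examples} shows that the first result must lose a factor of $\Omega(\log m)$, and that it is false for $\epsilon=0$. We do not close the gap between $\log m$ and $\log^2m$. The result concerns the existence of good prices, and we make no claim about the time needed to compute them.

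\subsection{Techniques}

{\bf From mechanisms to prices.}
Run the offline mechanism on independent draws from a distribution over types, and record the charges offered to one job. For a suitable draw they form a price vector that is good for the whole distribution. This gives prices for a known mix of jobs. The difficulty is that an online adversary has no fixed mix.

\medskip\noindent{\bf Two sets of weights.}
The algorithm of Aspnes et al.~\cite{AAFPW} keeps weights $w_i$ that are exponential in the loads. It pays for each job using the weight of the job's machine in the optimal schedule. Prices may be unable to meet this requirement, even in a model that has a good mechanism. We therefore keep a second vector $u$, and ask only that each job's expected $w$-weighted time be at most its $u$-weighted time in the optimal schedule.

If no distribution over prices achieves this, duality gives a mix of jobs on which every price vector fails. We then raise $u$ multiplicatively on the machines that this mix would use, as in online covering. These mixes are imaginary, and their jobs need never arrive. However, the multiplicative rule ensures that all the mixes \emph{together} fit into fractional makespan $O(\log m)$. The mechanism therefore provides one price vector that is good for their union. Since this vector fails on each mix separately, $u$ cannot have grown much.

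\medskip\noindent{\bf Unrelated machines.}
The lower bound draws the two types of our example independently. These types are modelled on the two kinds of jobs in the lower bound of~\cite{FFR}. The matching scheme refunds all but a $1/\sqrt t$ fraction of the waiting time of the $t$th job.

\subsection{Related Work}

\paragraph{Pricing and selfish jobs.}
The closest work is~\cite{FFR}. Dynamic prices for online minimization problems were studied by Cohen et al.~\cite{CEFJ}, and prices for online routing by Awerbuch, Azar and Meyerson~\cite{AAM}. Later work on selfish jobs treats maximum flow time~\cite{IMPS}, total completion time~\cite{EFFT}, and further requirements on related machines~\cite{LLW,WXZ24}. Posted prices are known to approximate optimal mechanisms for revenue and welfare in Bayesian settings~\cite{CHMS,FGL}. We are not aware of such a comparison for makespan that covers all machine models. Lotteries are known to be much stronger than item prices for revenue~\cite{BCKW}.

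\paragraph{Selfish machines.}
In the problem of Nisan and Ronen~\cite{NR} the machines, rather than the jobs, hold the private information. There the best deterministic ratio is $m$~\cite{CKK}, and a lower bound of $(m+1)/2$ for truthfulness in expectation was recently proved in~\cite{ACKKS,Li,WXZ26}. Theorem~\ref{thm:lower} is the counterpart for selfish jobs, and its proof is much simpler.

\paragraph{Sources of our tools.}
We use the taxation principle~\cite{Ham}, exponential weights~\cite{AAFPW}, and the multiplicative update of online covering~\cite{AAABN,BN}. Extracting prices from a mechanism by sampling the other agents is in the spirit of Azevedo and Budish~\cite{AB}. Solving a one-step game against current weights goes back to Blackwell~\cite{Bla}. Kesselheim and Singla~\cite{KS} compete with the best fixed action for vector costs, with an additive term that depends on the number of actions. Our second weight vector avoids any dependence on the number of price vectors.

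\section{Pricing Arbitrary Machine Models}\label{sec:main}

Fix a model $P$, a number $0<\epsilon\le 1/2$, and a safely $c$-approximate mechanism for $P^\epsilon$. By the fastest-machine rule we may assume that $1\le c\le m$. Put
\[
B=4\log_2m+14,\qquad H=8cB .
\]
The scheme works in phases, each with an estimate $\Lambda$ of $L^*$. Within a phase we measure time in units of $\Lambda$, and the definitions and lemmas below use these units. Rescaling affects neither $\epsilon$ nor $c$. A type $p\in P$ is \emph{small} if $p_{\min}\le1$. We write $\|\cdot\|$ for the $\ell_1$ norm.

\subsection{Extracting Prices from a Mechanism}

\begin{definition}[Safe vector]
A vector $\pi\in(\R\cup\{\infty\})^m$ is \emph{safe} if, for every $p\in P^\epsilon$, the minimum of $p_i+\pi_i$ is finite and is attained at some machine $i$ with $p_i\le H+c\,p_{\min}$.
\end{definition}

The zero vector is safe. To remove ties we subtract small random discounts. Given $0<\theta\le1$, let $\zeta$ be uniform on $[0,\epsilon\theta]^m$. If we post the prices $\pi_i-\zeta_i-\ell_i$ for a safe $\pi$, then a job of type $p\in P$ chooses a machine minimizing $p_i+\pi_i-\zeta_i$. This machine is almost surely unique.

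Let $a_\theta(p,\pi)$ be the expected load vector that the job adds, ignoring times below $\theta$. Its $i$th coordinate is $p_i\Pr[\text{the job chooses }i]$ if $p_i\ge\theta$, and is $0$ otherwise, with the convention $\infty\cdot0=0$.

We need three lemmas, whose proofs are in Appendix~\ref{app:proofs}. The first bounds the effect of a single job.

\begin{lemma}\label{lem:safe}
If $\pi$ is safe, then a job of type $p\in P$ almost surely chooses a machine $i$ with $p_i\le2H+2c\,p_{\min}$. For a small type this is at most $4H$.
\end{lemma}

A \emph{mix} is a finite list of tuples $(p,\theta,i,q)$, where $p\in P$, $0<\theta\le1$, $p_i\le1$ and $q\ge0$. A tuple represents $q$ jobs of type $p$ that could run on machine $i$. The \emph{load} of the mix on machine $i$ is the sum of $qp_i$ over the tuples that name $i$. The next lemma is the only place where the mechanism is used.

\begin{lemma}\label{lem:sample}
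Consider a mix with load at most $B$ on every machine. For every $w\in\R^m_{\ge0}$ there is a safe vector $\pi$ such that
\[
\sum_{(p,\theta,i,q)} q\;w\cdot a_\theta(p,\pi)\le2H\|w\| .
\]
\end{lemma}

The third lemma reduces an infinite model to finitely many types.

\begin{lemma}\label{lem:net}
For every $0<\theta\le1$ there is a finite set $Q_\theta$ of small types with the following property. For each small type $p$ there is a $\tilde p\in Q_\theta$ such that
\begin{enumerate}
\item[(a)] $\tilde p_i\le\min\{1,\,p_i+\theta\}$ whenever $p_i\le1$, and
\item[(b)] for every safe $\pi$, the vectors $a_\theta(p,\pi)$ and $a_\theta(\tilde p,\pi)$ differ by at most $\theta/(16m)$ in each coordinate.
\end{enumerate}
\end{lemma}

\subsection{Dynamic Pricing Scheme}

The scheme, Dynamic-General, first posts the prices $-\ell_i$ until some job takes a positive time. This time is at most $L^*$, and it becomes the first estimate $\Lambda$. From then on the scheme runs phases as in Algorithm~\ref{alg}. It depends only on $P$, $\epsilon$ and $c$, and it never runs the mechanism.

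A phase keeps two vectors $w,u\ge\mathbf 1$, both of which only increase. For the current $\theta$ and a small type $p$, define
\[
v(p)=\min_{i:\,p_i\le1}u_i(p_i+\theta).
\]
Before each arrival the scheme seeks a finitely supported distribution $\mu$ on safe vectors such that
\begin{equation}\label{eq:goal}
\E_{\pi\sim\mu}\bigl[w\cdot a_\theta(p,\pi)\bigr]<v(p)\qquad\text{for all }p\in Q_\theta .
\end{equation}

Suppose there is none. Then the convex hull of the points $(w\cdot a_\theta(p,\pi))_{p\in Q_\theta}$, over safe $\pi$, is disjoint from the open convex set $\{z: z_p<v(p)\text{ for all }p\}$. A separating hyperplane gives a nonzero vector $q\in\R^{Q_\theta}$ with
\begin{equation}\label{eq:cert}
\sum_{p\in Q_\theta}q_p\,v(p)\le\sum_{p\in Q_\theta}q_p\;w\cdot a_\theta(p,\pi)\qquad\text{for every safe }\pi .
\end{equation}
We have $q\ge0$, since the open set is unbounded below in every coordinate.

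In this case the scheme performs a \emph{raise}. Let $i(p)$ be a machine attaining $v(p)$, and set
\[
b_i=\sum_{p:\,i(p)=i}q_p(p_i+\theta).
\]
Scale $q$ so that $\max_ib_i=1$, and replace each $u_i$ by $u_i(1+b_i)$.

\begin{algorithm}[h]
\DontPrintSemicolon
$w_i\leftarrow1$ and $u_i\leftarrow1$ for all $i$\;
\For{$t=1,2,\ldots$}{
 $\theta\leftarrow2^{-t}/3$\;
 \lWhile{no distribution $\mu$ satisfies \eqref{eq:goal}}{perform a raise}
 Draw $\pi$ from such a $\mu$, and draw $\zeta$ uniformly from $[0,\epsilon\theta]^m$\;
 Post the price $\pi_i-\zeta_i-\ell_i$ on each machine $i$\;
 The next job chooses a machine $i$ and takes time $x$ there\;
 \lIf{$x\ge\theta$}{$w_i\leftarrow w_i\,e^{x/(44H)}$}
 \lIf{$\|w\|>16m$}{multiply $\Lambda$ by $\max\{2,\,x/(4H)\}$ and start a new phase}
}
\caption{One phase of Dynamic-General, with time in units of $\Lambda$\label{alg}}
\end{algorithm}

The main step of the analysis shows that raises are cheap. It holds whether or not the estimate $\Lambda$ is correct.

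\begin{lemma}\label{lem:u}
Throughout a phase, $\|u\|\le33mH$. In particular, the while loop always terminates.
\end{lemma}
\begin{proof}
We use induction on the number of raises in the phase. Initially $\|u\|=m$. Suppose the bound holds before the $K$th raise, and let $b^1,\ldots,b^K$ be the vectors used in the first $K$ raises. A raise at most doubles each coordinate. Using $c\le m$ and $B\le18m$, after the $K$th raise we have
\[
u_i\le66mH=528\,mcB\le9504\,m^3\le2^{14}m^4=2^B .
\]
On the other hand, $1+b\ge2^b$ for $b\in[0,1]$, so $u_i=\prod_k(1+b_i^k)\ge2^{\sum_kb_i^k}$. Hence $\sum_kb^k_i\le B$ for every machine $i$.

Collect the tuples $(p,\theta,i(p),q_p)$ of all $K$ raises into one mix. Its load on machine $i$ is at most $\sum_kb_i^k\le B$. Apply Lemma~\ref{lem:sample} to this mix and the current vector $w$, which satisfies $\|w\|\le16m$. Let $\pi$ be the resulting safe vector.

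Each raise increases $\|u\|$ by $\sum_iu_ib_i=\sum_pq_pv(p)$, evaluated just before that raise. By \eqref{eq:cert}, this is at most $\sum_pq_p\,w\cdot a_\theta(p,\pi)$ with the weights $w$ of that moment. Replacing those weights by the current ones can only increase this expression. Summing over the $K$ raises gives
\[
\|u\|\le m+2H\|w\|\le m+32mH\le33mH .
\]
This completes the induction. Every raise doubles some $u_i$, so a phase has at most $mB$ raises.
\end{proof}

\begin{lemma}\label{lem:phase}
Suppose a phase starts with $\Lambda\ge L^*$. Conditioned on the past, the probability that another phase follows is at most $1/4$.
\end{lemma}
\begin{proof}
Fix an optimal schedule of the whole input. In the units of the phase its loads are at most $1$, so every job is small. Consider a job of the phase, with type $p$ and optimal machine $i^*$. Condition on everything before $\pi$ and $\zeta$ are drawn for this job.

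By Lemma~\ref{lem:safe}, the job takes time at most $4H$. Since $e^y-1\le2y$ on $[0,1]$, the expected increase in $\|w\|$ is at most $\frac1{22H}\E_{\pi\sim\mu}[w\cdot a_\theta(p,\pi)]$. Let $\tilde p$ be given by Lemma~\ref{lem:net}. Using $\|w\|\le16m$, condition \eqref{eq:goal} and $u_{i^*}\ge1$, we get
\[
\E_{\pi\sim\mu}[w\cdot a_\theta(p,\pi)]\le v(\tilde p)+\theta\le u_{i^*}(\tilde p_{i^*}+\theta)+\theta\le u_{i^*}(p_{i^*}+3\theta).
\]

Now sum the right side over the jobs of the phase. The vector $u$ only increases, the optimal loads are at most $1$, and the values $3\theta$ sum to at most $1$. So on every outcome the sum is at most twice the final value of $\|u\|$. By Lemma~\ref{lem:u} it is at most $66mH$. The expected final value of $\|w\|$ is therefore at most $m+66mH/(22H)=4m$. By Markov's inequality, it exceeds $16m$ with probability at most $1/4$.
\end{proof}

We can now prove the main theorem.

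\begin{theorem}\label{thm:main}
Let $P$ be any machine model. Suppose that, for some $0<\epsilon\le1/2$, there is a universally truthful, safely $c$-approximate offline mechanism for $P^\epsilon$. (Any deterministic truthful $c$-approximate mechanism qualifies.) Then Dynamic-General is an $O(c\log^2m)$-competitive dynamic pricing scheme for $P$, however jobs break ties.
\end{theorem}
\begin{proof}
We return to the original time units. If no job ever takes positive time, the makespan is $0$. Otherwise, let $\Lambda_1<\Lambda_2<\cdots$ be all the estimates that are set. The jobs before the first phase contribute $\Lambda_1\le L^*$.

Consider one machine during phase $h$. The times ignored by $w$ total at most $\Lambda_h/3$. Apart from a job that ends the phase, the other times total at most $44H\ln(16m)\Lambda_h$, since $w_i\le16m$. A job that ends the phase takes time at most $4H\Lambda_{h+1}$, by the update rule. The makespan is thus $O(H\log m)\sum_h\Lambda_h$.

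By Lemma~\ref{lem:safe}, the job that ends phase $h$ almost surely takes time at most
\[
2H\Lambda_h+2cL^*\le4H\max\{\Lambda_h,L^*\}.
\]
It follows that $2\Lambda_h\le\Lambda_{h+1}\le\max\{2\Lambda_h,L^*\}$. So the estimates below $L^*$ sum to at most $2L^*$, and the first estimate that reaches $L^*$ is at most $2L^*$. The $r$th estimate after that one is at most $2^{r+1}L^*$, and by Lemma~\ref{lem:phase} it is set with probability at most $4^{-r}$. Hence
\[
\E\sum_h\Lambda_h\le2L^*+\sum_{r\ge0}2^{r+1}4^{-r}L^*=6L^* .
\]
Since $H=O(c\log m)$, the expected makespan is $O(c\log^2m)L^*$.
\end{proof}

\section{Tight Bounds for Unrelated Machines}

Theorem~\ref{thm:main} and the lower bound of~\cite{FFR} already imply that safe offline mechanisms have ratio $\Omega(m/\log^2m)$ on unrelated machines. A direct argument gives the exact ratio, and it covers truthfulness in expectation.

\begin{theorem}\label{thm:lower}
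On unrelated machines, every offline truthful-in-expectation mechanism has approximation ratio at least $m$. On inputs with $n\ge4$ jobs, its ratio is at least $\min\{m,\lfloor\sqrt n\rfloor\}/20$.
\end{theorem}
\begin{proof}
Fix $2\le k\le m$, and $\delta,r>0$ with $rk\le n/2$. All jobs take infinite time outside the first $k$ machines, so we may assume that the mechanism uses only these machines. A \emph{long} job takes time $1$ on machine $1$ and $1+\delta$ on machines $2,\ldots,k$. A \emph{short} job takes time $0$ on machine $1$ and $\delta/2$ on machines $2,\ldots,k$. Each of the $n$ jobs is independently long with probability $rk/n$, and short otherwise.

Let $x_j$ be the probability that job $j$ is placed outside machine $1$ when it reports long, and let $s_j$ be its expected charge. Define $y_j$ and $s'_j$ in the same way for the report short. By independence, these quantities do not depend on the true type of job $j$. Truthfulness gives
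\[
\delta x_j+s_j\le\delta y_j+s'_j,\qquad \tfrac\delta2y_j+s'_j\le\tfrac\delta2x_j+s_j .
\]
Adding the two inequalities yields $x_j\le y_j$.

Let $x$ be the average of the $x_j$, and let $M$ be the expected makespan. The expected load of machine $1$ is $rk(1-x)$. Short jobs put an expected total load of at least $n\delta x/4$ on the other machines. Thus $M\ge rk(1-x)$ and $M\ge n\delta x/(4k)$. Eliminating $x$,
\[
M\ge\Bigl(\frac1{rk}+\frac{4k}{n\delta}\Bigr)^{-1}.
\]
We can spread the long jobs evenly and put all short jobs on machine $1$, so $\E L^*\le(1+\delta)(r+1)$. The approximation ratio is therefore at least
\[
\frac{k}{(1+\delta)\,(1+1/r)\,\bigl(1+4rk^2/(n\delta)\bigr)} .
\]
For the first claim take $k=m$, and let $n\to\infty$, then $r\to\infty$, then $\delta\to0$. For the second take $\delta=r=1$ and $k=\min\{m,\lfloor\sqrt n\rfloor\}$.
\end{proof}

The fastest-machine rule shows that the bound $m$ is tight. The dependence on $n$ is tight as well.

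\begin{theorem}\label{thm:sqrt}
There is a deterministic dynamic pricing scheme for unrelated machines that does not know $n$ and is $12\min\{m,\sqrt n\}$-competitive on inputs with $n$ jobs.
\end{theorem}
\begin{proof}
Before job $t$, post the prices $-(1-\sigma_t)\ell_i$, where $\sigma_t=1/\sqrt t$ for $t\le m^2$ and $\sigma_t=0$ afterwards. Jobs after the first $m^2$ go to fastest machines and add at most $mL^*$ in total. It therefore suffices to prove a ratio of $11\sqrt n$ for $n\le m^2$. If $L^*=0$, all loads stay zero. Otherwise scale so that $L^*=1$, and let $M$ be the final makespan.

Suppose job $t$ chooses machine $i$ and takes time $x$ there, while the optimal schedule runs it on $i^*$ in time $x^*\le1$. In terms of the loads before its arrival,
\begin{equation}\label{eq:choice}
x+\sigma_t\ell_i\le x^*+\sigma_t\ell_{i^*}.
\end{equation}
In particular $x\le1+\sigma_tM$, so the total load is at most $n+2M\sqrt n$. Call a machine \emph{heavy} if its final load exceeds $M/2$. There are at most $2n/M+4\sqrt n$ heavy machines.

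If $i^*$ is not heavy, dividing \eqref{eq:choice} by $\sigma_t\le1$ gives $\ell_i+x\le\sqrt n+M/2$. In all cases \eqref{eq:choice} gives $\ell_i+x\le x^*+\sigma_t\ell_{i^*}+(1-\sigma_t)\ell_i$, so the job increases the makespan by at most $x^*$.

Hence, above the level $\sqrt n+M/2$, the makespan grows only through jobs whose optimal machine is heavy. Their optimal times sum to at most the number of heavy machines. Therefore
\[
M\le M/2+5\sqrt n+2n/M,
\]
which gives $M\le(5+\sqrt{29})\sqrt n<11\sqrt n$.
\end{proof}

\section{Lotteries and Prices Are Not Equivalent}

A \emph{posted lottery} is a distribution over machines together with a price. If each job picks the posted lottery of least expected cost, the resulting online mechanism is truthful in expectation. Lotteries can be far stronger than prices, so universal truthfulness cannot be dropped from Theorem~\ref{thm:main}. The proof is in Appendix~\ref{app:lottery}.

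\begin{theorem}\label{thm:lottery}
For every $m\ge3$ there is a model with three types in which posted lotteries are $6$-competitive, while every universally truthful offline mechanism has ratio at least $m/42$.
\end{theorem}

\appendix

\section{Missing Proofs from Section~\ref{sec:main}}\label{app:proofs}

We first record two facts.

\paragraph{The taxation principle.}
Fix a deterministic truthful mechanism that assigns only finite processing times. Fix a job and the reports of all other jobs. Two reports that lead to the same machine $i$ must lead to the same charge $\pi_i$, since otherwise the type with the higher charge would lie. Set $\pi_i=\infty$ if no report leads to $i$. By truthfulness, each type $p$ is assigned a machine that minimizes $p_i+\pi_i$, and this minimum is finite.

\paragraph{Moving the discount into the type.}
For $p\in P$ and $\zeta\in[0,\epsilon\theta]^m$, define $p^\zeta_i=p_i-\zeta_i$ if $p_i\ge\theta$, and $p^\zeta_i=p_i$ otherwise. Then $p^\zeta\in P^\epsilon$ and $p/2\le p^\zeta\le p$. Suppose that $i$ uniquely minimizes $p_i+\pi_i-\zeta_i$, and that $p_i\ge\theta$. For every $k\ne i$,
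\begin{equation}\label{eq:couple}
p^\zeta_i+\pi_i=p_i+\pi_i-\zeta_i<p_k+\pi_k-\zeta_k\le p^\zeta_k+\pi_k .
\end{equation}
So $i$ is also the unique cheapest machine for the type $p^\zeta$ under $\pi$.

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
Let $i$ be the chosen machine. If $p_i<\theta$, the bound is clear. Otherwise, by \eqref{eq:couple} and the safety of $\pi$, we have $p_i\le2p_i^\zeta\le2(H+c\,p_{\min})$. For a small type, use $p_{\min}\le1$ and $c\le H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $N$ be the sum of the weights $q$ in the mix. We may assume that $N>0$. Draw $n=\lceil N\rceil$ jobs independently, each as follows. Choose a tuple $(p,\theta,i,q)$ with probability $q/N$, draw $\zeta$ uniformly from $[0,\epsilon\theta]^m$, and give the job the type $p^\zeta$. This is an input for $P^\epsilon$. Let $L$ be its optimal makespan.

Suppose each job is sent to the machine named in its tuple, and let $X_i$ be the resulting load of machine $i$. It is a sum of independent variables in $[0,1]$. The load of the mix on $i$ is at most $\min\{B,N\}$, and $n\le N+1$, so $\E X_i\le B+1$. Thus $\E e^{X_i}\le e^{(e-1)(B+1)}$, and Jensen's inequality gives
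\[
\E L\le\E\max_iX_i\le\ln m+(e-1)(B+1)\le4B .
\]

Now run the mechanism on this input. If job $j$ is placed on machine $i$, its \emph{weighted time} is $w_i$ times its processing time there. Every machine has expected load at most $4cB=H/2$. So the expected weighted times sum to at most $H\|w\|/2$, and some job $j$ has expected weighted time at most $H\|w\|/(2n)$.

Let $G$ be the conditional expectation of the weighted time of job $j$, given the other jobs and the mechanism's random choices. Let $\mathcal E$ be the event that the other jobs have optimal makespan at most $8B$. By Markov's inequality $\Pr[\mathcal E]\ge1/2$, and so $\E[G\mid\mathcal E]\le H\|w\|/n$. Fix the other jobs and a deterministic mechanism in the support so that $\mathcal E$ holds and $G\le H\|w\|/n$. Let $\pi$ be the vector that the taxation principle gives for job $j$.

The vector $\pi$ is safe. Indeed, let job $j$ report any $p\in P^\epsilon$. The optimal makespan of the resulting input is at most $8B+p_{\min}$. Since the mechanism is safely $c$-approximate, it assigns a cheapest machine $i$ with $p_i\le c(8B+p_{\min})=H+c\,p_{\min}$.

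Finally, the type of job $j$ is independent of everything we fixed. Suppose that type $p$ with discount $\zeta$ would choose a machine $i$ with $p_i\ge\theta$. By \eqref{eq:couple}, the mechanism assigns the type $p^\zeta$ to the same machine, where it takes time at least $p_i/2$. Therefore
\[
\frac1{2N}\sum_{(p,\theta,i,q)}q\;w\cdot a_\theta(p,\pi)\le G\le\frac{H\|w\|}{n}\le\frac{H\|w\|}{N}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Choose $0<\gamma\le\theta$ so small that $\gamma+4Hm\gamma/(\epsilon\theta)\le\theta/(16m)$. Split each of $[0,\theta)$, $[\theta,1]$ and $(1,4H]$ into finitely many cells of length at most $\gamma$, and let $(4H,\infty]$ be one more cell. Call two small types equivalent if their times lie in the same cell on every machine. Let $Q_\theta$ contain one type from each equivalence class, and let $\tilde p$ be the representative of $p$. Property (a) is immediate.

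For (b), note that the set $A=\{i:p_i\le4H\}$ is the same for $p$ and $\tilde p$. By Lemma~\ref{lem:safe}, both types almost surely choose their cheapest machine within $A$. The vectors $(p_i-\zeta_i)_{i\in A}$ and $(\tilde p_i-\zeta_i)_{i\in A}$ are uniform on cubes of side $\epsilon\theta$, shifted by at most $\gamma$ in each coordinate. Their total variation distance is at most $m\gamma/(\epsilon\theta)$. So the probability of choosing any given machine differs by at most this amount. Hence each coordinate of $a_\theta$ differs by at most $\gamma+4Hm\gamma/(\epsilon\theta)$.
\end{proof}

\section{Two Illustrative Examples}\label{app:examples}

{\bf A logarithmic loss is necessary.}
Let $P$ be the restricted model with unit jobs, so all times are $1$ or $\infty$. Azar, Naor and Rom~\cite{ANR} proved that every randomized online algorithm for $P$ has competitive ratio $\Omega(\log m)$.

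For an input with $n$ jobs from $P^\epsilon$, choose an assignment that minimizes the total reported processing time plus $n+1$ times the largest number of jobs on a machine. Charge each job this objective minus its own reported time. The job's cost then equals the objective computed with its true time, so the mechanism is truthful, by the usual VCG argument. Any finite total time lies in $[0,n]$, so the assignment minimizes the largest number of jobs on a machine. The mechanism is therefore $1/(1-\epsilon)$-approximate.

\medskip\noindent{\bf The perturbation is necessary.}
Let $P$ consist of the two types $(0,1,\ldots,1)$ and $(1,2,\ldots,2)$. With a charge of $1$ on machine $1$ and $0$ elsewhere, every job is indifferent among all machines. So the optimal schedule is truthful on $P$ itself.

Under any prices, the two types have the same cheapest machines. If jobs break ties by lowest index, both types make the same choice. Draw $m^2$ jobs independently, each of the second type with probability $1/m$. Let $x$ be the average probability that a job avoids machine $1$. Then machine $1$ has expected load $m(1-x)$, and some other machine has expected load at least $mx$. Since $\E L^*\le4$, every pricing scheme has ratio at least $m/8$.

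\section{Proof of Theorem~\ref{thm:lottery}}\label{app:lottery}

Call machines $1$ and $2$ \emph{hubs}, and call the others \emph{leaves}. The model has one short type and two long types:
\[
p^0=(0,0,1,\ldots,1),\qquad p^1=(2,\infty,4,\ldots,4),\qquad p^2=(\infty,2,4,\ldots,4).
\]

For the upper bound, post two options: a uniformly random hub, and a least loaded leaf. Price each option so as to cancel its expected waiting time. Short jobs prefer the first option. Long jobs take the second, since the first has infinite expected cost for them. With $N$ long jobs, the makespan is $4\lceil N/(m-2)\rceil\le12\lceil N/m\rceil\le6L^*$.

For the lower bound, fix a deterministic truthful mechanism, a job, and the other reports. Let $\pi$ be given by the taxation principle. Call a short job \emph{misplaced} if it goes to a leaf, and a long job misplaced if it goes to a hub. If neither long type would be misplaced, then $\pi_1$ and $\pi_2$ both exceed the smallest leaf charge by at least $2$. In that case the short type would be misplaced. So at least one of the three types is always misplaced.

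Draw $4m^2$ jobs independently. Each has type $p^1$ or $p^2$ with probability $1/(4m)$ each, and type $p^0$ otherwise. Let $z_r$ be the probability that a job would be misplaced if its type were $p^r$, averaged over the jobs and the mechanism's random choices. Then $z_0+z_1+z_2\ge1$.

By independence, hub $r$ has expected load $2mz_r$. The leaves have expected total load at least $2m^2z_0$, so some leaf has expected load at least $2mz_0$. The expected makespan is thus at least $2m/3$. Putting the short jobs on a hub and spreading the long jobs over the leaves gives $\E L^*\le4\bigl(2m/(m-2)+1\bigr)\le28$. Hence the ratio is at least $m/42$. \qed

\end{document}
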